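\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inte}{int}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\mP}{\mathcal P}

\begin{document}

\title{Source-sink diffeomorphisms and the Palis--Pugh problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

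\thanks{\emph{Primary class:} 37D15
\newline\noindent\emph{secondary class:} 37G15, 55M20, 57R52
\newline\noindent\emph{keywords:} Morse--Smale, bifurcation, fixed point index, pseudo-isotopy}

\begin{abstract}
For $n\ge 5$ we construct infinitely many source-sink diffeomorphisms of $S^n$, all isotopic to the identity, such that every arc joining two of them has infinitely many non-hyperbolic periodic orbits. The same phenomenon occurs on every closed manifold of dimension at least five. We also show that isotopic source-sink diffeomorphisms of $S^4$ need not be joined by an arc without bifurcations.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The thirty-third problem of Palis and Pugh \cite{PP} asks whether two Morse--Smale systems can be joined by an arc with finitely, or at least countably, many bifurcations. For flows, Newhouse and Peixoto \cite{NP} showed in 1976 that finitely many suffice. For isotopic diffeomorphisms there are obstructions to finding such an arc with generic bifurcations. They come from the rotation number on the circle, from periodic data on surfaces (Matsumoto \cite{Mat}, Blanchard \cite{Bl}) and from wildly embedded separatrices in dimension three (Grines--Pochinka \cite{GP}). The problem has thus become that of deciding which Morse--Smale diffeomorphisms can be so joined. See \cite{BNP} for recent work on surfaces.

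The first case to decide is that of a \emph{source-sink diffeomorphism}, i.e.\ an orientation preserving diffeomorphism of $S^n$ whose non-wandering set consists of one hyperbolic source and one hyperbolic sink. None of the above obstructions applies here. Indeed, any two source-sink diffeomorphisms are joined by an arc with no bifurcations at all when $n=2$ \cite{NoP} and, by a theorem of Bonatti, Grines, Medvedev and Pochinka \cite{BGMP}, when $n=3$. The latter authors observed that this fails for $n=6$, because Milnor's diffeomorphisms give pairs that are not even isotopic. We answer the question for isotopic pairs.

Call an arc $f_t$, $t\in[0,1]$, of \emph{finite type} if there are only finitely many pairs $(x,t)$ such that $x$ is a non-hyperbolic periodic point of $f_t$.

\begin{theorem}\label{sphere}
If $n\ge 5$, then there are infinitely many source-sink diffeomorphisms of $S^n$, all isotopic to $\id$, no two of which are joined by an arc of finite type.
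\end{theorem}

In particular, no finite sequence of saddle-node, flip and Hopf bifurcations and tangencies leads from one to another. More generally we have:

\begin{theorem}\label{main}
Let $f_0$ be a Morse--Smale diffeomorphism of a closed manifold $M$ of dimension $n\ge5$. Suppose that $f_0$ has a fixed sink $\omega$ at which it preserves orientation. Then there are Morse--Smale diffeomorphisms $f_1,f_3,f_5,\dots$ of $M$ such that

i) each $f_k$ is isotopic to $f_0$, is topologically conjugate to $f_0$, and equals $f_0$ near all periodic points, and

ii) no two of $f_0,f_1,f_3,\dots$ are joined by an arc of finite type.
\end{theorem}

\begin{remarks}
i) Every Morse--Smale diffeomorphism has an iterate with such a sink, so the theorem applies on every closed manifold of dimension at least five.

ii) No genericity is assumed. The arc may be any path of $C^1$ maps $M\to M$, not necessarily invertible, which is continuous in the $C^1$ topology.

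iii) A generic arc of diffeomorphisms has at most one non-hyperbolic periodic orbit at each parameter value \cite{NPT}. Hence a generic arc joining two of the $f_k$'s has infinitely many bifurcation values. We do not exclude an arc along which infinitely many orbits degenerate at a single parameter value, nor an arc with a countably infinite set of bifurcations.
\end{remarks}

In dimension four we prove less, and by a different method, which uses the knotted 3-spheres of Budney and Gabai \cite{BG}.

\begin{theorem}\label{four}
There are infinitely many source-sink diffeomorphisms of $S^4$, all isotopic to $\id$, no two of which are joined by a smooth arc of source-sink diffeomorphisms.
\end{theorem}

Together with \cite{NoP} and \cite{BGMP}, these results settle the question of arcs without bifurcations in every dimension.

\begin{corollary}
Let $n\ge 2$. Any two isotopic source-sink diffeomorphisms of $S^n$ are joined by an arc without bifurcations if and only if $n\le3$.
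\end{corollary}

Here is the idea of the proof of Theorem \ref{main}. The fixed points of the $m$'th iterate of a one-parameter family have an index in $\BZ/2$. For a family of finite type, every term of the resulting sequence recurs for arbitrarily large $m$. We modify $f_0$ near its sink by an isotopy whose sequence is nonzero but vanishes for all large $m$.

The index is Dold's \cite{Do}; see Geoghegan--Nicas \cite{GN} for one-parameter fixed point theory in general. The recurrence is a one-parameter version of results of Shub--Sullivan \cite{SS} and Chow--Mallet-Paret--Yorke \cite{CMY}, and its proof uses the estimate of \cite{SS}. The modification is built around a nontrivially framed circle of handle intersections, as in the second pseudo-isotopy obstruction of Hatcher--Wagoner \cite{HW}, though we need no theorem from that subject. Pseudo-isotopies were used by Farrell and Gogolev \cite{FG} to disconnect spaces of Anosov diffeomorphisms.

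\vskip 10pt
\noindent\textbf{Conventions}: Manifolds, diffeomorphisms and isotopies are smooth. A point of period $p$ of a $C^1$ map $f$ is \emph{hyperbolic} if $Df^p$ has no eigenvalue of modulus one there.

\section{The index of a one-parameter family}

\begin{notation}
Let $M$ be either a closed manifold or $\BR^n$, embedded in some $\BR^N$, $N\ge 3$, with normal bundle $\nu$. A \emph{family} is a continuous map $F:M\times T\to M$, $F(x,t)=f_t(x)$, where $T$ is an interval or $S^1$. In the latter case we call $F$ a \emph{loop}. Let $F^m$ denote the family $f_t^m$ and let $\Fix(F)=\{(x,t)\mid f_t(x)=x\}$. A subset of $\Fix(F)$ is \emph{isolated} if it is compact, open in $\Fix(F)$ and disjoint from $M\times\partial T$.
\end{notation}

\begin{definition}
Let $s$ be a continuous section of the pullback of $TM$ to an open subset of $M\times\inte(T)$, with compact zero set. After a small perturbation the zero set is a transversely cut out closed 1-manifold $Y$, and $ds$ identifies its normal bundle with $TM|Y$. Thus $TY\oplus TM\cong TM\oplus\BR$ over $Y$. Adding $\nu$ to both sides gives a stable framing of $Y$. Define
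$$\ind(s)=[Y]\in\Omega_1^{\rm fr}=\BZ/2 .$$
This is additive over disjoint zero sets, and it is invariant under homotopies whose total zero set is compact.

Given a family $F$, let $s_F(x,t)$ be the orthogonal projection of $x-f_t(x)$ to $T_xM$. Near $\Fix(F)$ it vanishes only on $\Fix(F)$. If $Z\subset \Fix(F)$ is isolated, define $\ind(F,Z)$ to be the index of the restriction of $s_F$ to a small neighborhood of $Z$. We write $\ind(F)$ when $Z=\Fix(F)$.
\end{definition}

In any chart, $s_F$ agrees to first order near $\Fix(F)$ with the coordinate difference $x-f_t(x)$. So if $Z$ lies over a chart, then its index can be computed from that difference.

\begin{lemma}\label{square}
If $C$ is an automorphism of $TM$ over the domain of $s$, then $\ind(C^2s)=\ind(s)$.
\end{lemma}

\begin{proof}
We can assume that $C$ is smooth and that $s$ is transverse to zero. The two sections have the same zero set $Y$, and their framings differ by the pointwise square of the map $C\oplus\id_\nu:Y\to GL_N(\BR)$. The group of homotopy classes of maps $S^1\to GL_N(\BR)$ is $\BZ/2\oplus\BZ/2$, so this square is homotopic to the identity.
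\end{proof}

\begin{lemma}\label{periodic}
If $M$ is closed and $F$ is a loop of homotopy equivalences, then $m\mapsto\ind(F^m)$ is a periodic function of $m\ge1$.
\end{lemma}

\begin{proof}
We express the index as a trace, following \cite{DP}. Let $D$ be the closed $\epsilon$-tubular neighborhood of $M$ in $\BR^N$, with projection $r:D\to M$. Consider the maps
\begin{align*}
c&:S^N\to (D/\partial D)\wedge M_+, & c(u)&=(u,r(u)),\\
e&:(D/\partial D)\wedge M_+\to \BR^N/\{|v|\ge\epsilon\}=S^N, & e(u,y)&=u-y,
\end{align*}
where $c$ sends the complement of $D$ to the base point. For any loop $F$, the composite $e\circ(1\wedge F)\circ(c\wedge1):S^N\wedge S^1_+\to S^N$ is given by
$$(u,t)\mapsto u-f_t(r(u)).$$
Its zero set is $\Fix(F)$. Write $u=x+v$ with $v\in\nu_x$. Near $\Fix(F)$, the straight line homotopy from this map to $v+s_F(x,t)$ has no further zeros. Hence $\ind(F)$ is the framed bordism class associated to the composite by the Pontryagin--Thom construction.

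Let $G$ be the group of stable homotopy classes of maps $(M\times S^1)_+\to M_+$. It is a finitely generated abelian group. Since composition of stable maps is bilinear, the previous paragraph gives a homomorphism $\theta:G\to\BZ/2$ with $\ind(F)=\theta[F]$ for every loop $F$.

Now let $F$ be as in the statement. The map $\hat F(x,t)=(f_t(x),t)$ is a homotopy equivalence of $M\times S^1$, so precomposition with $\hat F$ permutes the finite set $G/2G$. Since $F^{m+1}=F^m\circ\hat F$, the result follows.
\end{proof}

\section{Iterating a family of finite type}

Let $p_m(z)=1+z+\dots+z^{m-1}$.

\begin{lemma}\label{root}
Let $E$ be a finite subset of the unit circle and let $d\ge1$. There are arbitrarily large $m\equiv1\pmod d$ with the following property. On some open set $\Omega=\bar\Omega\subset\BC$, where the bar denotes complex conjugation, which contains $E$ and all $z$ with $|z|\ne1$, there is a nowhere zero holomorphic function $q$ with $q^2=p_m$ and $q(\bar z)=\overline{q(z)}$.
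\end{lemma}

\begin{proof}
After enlarging $E$ we can assume that $E=\{e^{\pm2\pi i\alpha_j}\}$, where $0=\alpha_0<\alpha_1<\dots<\alpha_r=1/2$. By Dirichlet's approximation theorem there are arbitrarily large multiples $m-1$ of $d$ such that all the $(m-1)\alpha_j$ are as close as we wish to $2\BZ$. We can therefore arrange that
$$m\alpha_j\in(0,1)+2\BZ\qquad\text{for } j=1,\dots,r.$$

The roots of $p_m$ are the $m$'th roots of unity other than $1$, and none of them lies in $E$. The number of them with argument between $2\pi\alpha_{j-1}$ and $2\pi\alpha_j$ is $\lfloor m\alpha_j\rfloor-\lfloor m\alpha_{j-1}\rfloor$, which is even. By symmetry, every component of the complement of $E$ in the circle contains an even number of roots.

In each component take the smallest closed arc containing these roots, and let $\Omega$ be the complement in $\BC$ of these arcs. A closed curve in $\Omega$ has the same winding number about all the roots in a given arc, so its image under $p_m$ has even winding number about $0$. Thus $p_m$ has a holomorphic square root $q$ on the connected set $\Omega$. Normalizing by $q(0)=1$ gives $q(\bar z)=\overline{q(z)}$.
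\end{proof}

The following is the main result of this section.

\begin{proposition}\label{recurrence}
Let $M$ be closed and let $F$ be a loop of $C^1$ maps, continuous in the $C^1$ topology. Let $\mP$ be a set of pairs $(x,t)$ with $x$ periodic for $f_t$, such that

i) for every $m$ the set $Z_m=\mP\cap\Fix(F^m)$ is isolated in $\Fix(F^m)$,

ii) only finitely many points of $\mP$ are non-hyperbolic, and

iii) for some $t_0$, only finitely many points of $\mP$ lie over $t_0$.

\noindent Then for all $k,d\ge1$ there are arbitrarily large $m\equiv1\pmod d$ such that
$$\ind(F^{km},Z_{km})=\ind(F^k,Z_k).$$
\end{proposition}

\begin{proof}
Replacing $F$ by $F^k$, we can assume that $k=1$. Replacing $d$ by a multiple, we can assume that $d$ is divisible by the periods of the finitely many points in ii) and iii). For $(x,t)\in Z_1$ let $A(x,t)=Df_t(x)$. By ii) the set $E$ of eigenvalues of modulus one of these endomorphisms is finite. Fix $m$ and $q$ as in Lemma \ref{root}.

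\vskip 8pt
\noindent\emph{Step 1}: $Z_1$ is isolated in $\Fix(F^m)$ and $\ind(F^m,Z_1)=\ind(F,Z_1)$.
\vskip 8pt

\noindent\emph{Proof of Step 1.} The spectrum of each $A(x,t)$ lies in $\Omega$. So the holomorphic functional calculus gives a real automorphism $C=q(A)$ of $TM|Z_1$, continuous in $(x,t)$, with $C^2=p_m(A)$. Extend $C$ to an automorphism over a neighborhood of $Z_1$.

Let $(x,t)$ tend to $(x',t')\in Z_1$ and work in a chart about $x'$. As in \cite{SS}, continuity in the $C^1$ topology gives
\begin{align*}
x-f_t^m(x)&=\sum_{i=0}^{m-1}\bigl(f_t^i(x)-f_t^i(f_t(x))\bigr)\\
&=p_m(A(x',t'))\,(x-f_t(x))+o(|x-f_t(x)|).
\end{align*}
Since $Z_1$ is compact and $C$ is invertible, it follows that $|s_{F^m}-C^2s_F|\le\frac12|C^2s_F|$ near $Z_1$. There, every section in the straight line homotopy from $s_{F^m}$ to $C^2s_F$ has zero set $Z_1$. Now apply Lemma \ref{square}.

\vskip 8pt
\noindent\emph{Step 2}: $Z_m=Z_1$.
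\vskip 8pt

\noindent\emph{Proof of Step 2.} By Step 1, $Z_m\setminus Z_1$ is compact and open in $\Fix(F^m)$. The period of any of its points is a divisor of $m$ greater than $1$, and so does not divide $d$. Hence all of its points are hyperbolic and none lies over $t_0$. By compactness and the implicit function theorem, the projection of $Z_m\setminus Z_1$ to $S^1$ is closed and open. It misses $t_0$, so it is empty.
\end{proof}

\section{Perturbing a translation}

Let $\tau:\BR^n\to\BR^n$ be the unit translation in the first coordinate. The goal of this section is to prove the following.

\begin{proposition}\label{plug}
If $n\ge5$, then there is a compactly supported isotopy $h_t$ of $\BR^n$, $t\in[0,1]$, with $h_0=\id$, such that the family $G$ given by $g_t=h_t\tau$ satisfies

i) there is a constant $b$ with $|g_1^m(p)-\tau^m(p)|\le b$ for all $p\in\BR^n$ and $m\in\BZ$, and

ii) $\ind(G)=1$.
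\end{proposition}

Note that i) implies that $g_1$ has no periodic points. Also, if all the $h_t$'s are supported in a box $K=[-a,a]^n$, then all periodic points of all the $g_t$'s lie in $K$, since any other point escapes to infinity in forward or backward time. Thus, given i), the index $\ind(G^m)$ is defined for every $m\geq 1$.

\begin{notation}
Let $L=\{p_1\ge0\}$. Let $P=S^2\times D^{n-2}$ be a tubular neighborhood of a round 2-sphere, with $P$ contained in $\{-1<p_1<0\}$. Write points of $P$ as $(x,v)$ or $(x,z,y)$, where $x\in S^2$ and $v=(z,y)\in\BR^2\times\BR^{n-4}$. Fix a closed disc $\Delta\subset S^2$, identified with the unit disc of $\BR^2$, and a point $c\in S^2\setminus\Delta$. Let $H=\Delta\times D^{n-2}$.

Let $W$ be the union of $L$, $P$ and a thin 1-handle in $\{-1<p_1\le0\}$ which joins $\partial L$ to $\partial P\setminus H$. Let $W_0$ be the closure of $W\setminus H$, so that $H$ is a 2-handle attached to $W_0$. Note that $\tau(W)\subset\inte(L)$. Define
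$$O=\inte(W)\setminus(H\cup\tau(W_0)).$$
This is a connected open set which contains $\tau(\inte(\Delta)\times D^{n-2})$ and the point $(c,0)$. Finally, for small $\delta>0$ let
$$Q=S^2\times D^2_\delta\times D^{n-4}_\delta\subset\inte(P),\qquad \Phi=S^2\times D^2_\delta\times\partial D^{n-4}_\delta .$$
\end{notation}

\noindent\emph{Proof of Proposition \ref{plug}}: We push a piece of $\tau(H)$ back into $P$, sweep it around $S^2$ by the Hopf map and then return it.

\vskip 8pt
\noindent\emph{Step 1}: There are a $\delta>0$ and an isotopy $u_s$, $s\in[0,1]$, compactly supported in $O$, with $u_0=\id$, such that $e=u_1\tau$ satisfies

a) $e(x,0)=(c,x,0)$ for $x\in\Delta$ with $|x|\le\delta$,

b) $e(x,0)\notin Q$ for $x\in\Delta$ with $|x|>\delta$, and

c) $e(H)\cap\Phi=\emptyset$.
\vskip 8pt

\noindent\emph{Proof of Step 1.} Any two embeddings of a 2-disc in $O$ are ambiently isotopic, so we can achieve the formula in a) for $x$ near $0$. Since $2+2<n$, after a further small isotopy the core $e(\Delta\times0)$ meets $S^2\times0$ only in $(c,0)$. Then a) and b) hold for $\delta$ small, and in particular the core misses $\Phi$.

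The compact set $H\cap e^{-1}(Q)$ lies in $\Delta'\times D^{n-2}$ for some closed disc $\Delta'\subset\inte(\Delta)$. Precede the isotopy by one which moves each fiber $\tau(x\times D^{n-2})$ into itself, fixing its center, and which makes the fibers with $x\in \Delta'$ very small. This can be done with compact support in $O$. It achieves c) without changing the core.

\vskip 8pt
\noindent\emph{Step 2}: Construct $h_t$.
\vskip 8pt

Choose a smooth map $D^2_\delta\times[0,1]\to SO(3)$, $(z,s)\mapsto R_s(z)$, which equals the identity matrix near the boundary and generates $\pi_3(SO(3))$. By c) there is a smooth function $\chi:D^{n-4}_\delta\to[0,1]$ which vanishes near the boundary and satisfies $\chi(y)=1$ whenever $(x,z,y)\in e(H)\cap Q$. Define an isotopy supported in $\inte(Q)$ by
$$\lambda_s(x,z,y)=(R_{s\chi(y)}(z)\,x,\ z,\ y).$$
Then $\lambda_0=\id$, and $\lambda_1$ is the identity on $e(W)=e(H)\cup\tau(W_0)$. Let $h_t$ be the smoothed concatenation of the three isotopies
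$$u_s,\qquad \lambda_su_1,\qquad u_{1-s}u_1^{-1}\lambda_1u_1 .$$
It is compactly supported in $\inte(W)\setminus\tau(W_0)$. The third isotopy agrees with $u_{1-s}$ on $\tau(W)$. In particular $h_1$ is the identity on $\tau(W)$.

\vskip 8pt
\noindent\emph{Step 3}: Verify i).
\vskip 8pt

We have $g_1=\tau$ on $W$ and $\tau(W)\subset W$. If $g_1(p)\ne\tau(p)$, then $g_1(p)$ lies in the support of $h_1$, hence in $W$. Thus along any orbit $g_1$ differs from $\tau$ at most once. This proves i) for $m\ge0$, with $b=\max|h_1(p)-p|$. The case $m<0$ follows since $\tau$ is an isometry.

\vskip 8pt
\noindent\emph{Step 4}: Verify ii).
\vskip 8pt

If $p\notin W$, then either $g_t(p)=\tau(p)$ or $g_t(p)\in W$. If $p\in W_0$, then $g_t(p)=\tau(p)$. So all fixed points lie in $H$. During the first and third isotopies $g_t(H)\subset O\cup\tau(W_0)$, which is disjoint from $H$. It remains to compute the index of the family $\lambda_se$ on $H$.

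Consider the homotopy of families
$$(x,v)\mapsto\lambda_se(x,rv),\qquad r\in[0,1].$$
Since $e(H)\cap H=\emptyset$, a fixed point $(x,v)\in H$ has $e(x,rv)\in Q$ and $s\ne0,1$. The first condition implies that $x\notin\partial\Delta$ and that $(x,v)\in Q$, so $|v|<1$. Thus the fixed points stay in a compact subset of the interior of $H\times[0,1]$, and we can compute the index at $r=0$.

By a) and b) the fixed points now have $|x|\le\delta$, where the family is $(x,z,y)\mapsto(R_s(x)c,\,x,\,0)$. In the coordinates of $H$, the index is that of the case $r=1$ of
$$(x,z,y,s)\mapsto\bigl(rx-R_s(x)c,\ z-rx,\ y\bigr),$$
defined where $|x|<\delta$, $0<s<1$ and $R_s(x)c\in\inte(\Delta)$. As $r$ goes from $1$ to $0$ the total zero set is compact, because $R_s(x)c=c\notin\Delta$ near the boundary of $D^2_\delta\times[0,1]$. At $r=0$ the index is the class of the framed preimage of $0\in\Delta$ under
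$$(D^2_\delta\times[0,1])/\partial\to S^2,\qquad (x,s)\mapsto R_s(x)c .$$
Evaluation at $c$ induces an isomorphism $\pi_3(SO(3))\to\pi_3(S^2)$, so up to sign and homotopy this is the Hopf map. It is stably nontrivial, hence $\ind(G)=1$.\qed

\begin{corollary}\label{dies}
If $m>b$, then $\ind(G^m)=0$.
\end{corollary}

\begin{proof}
All the maps $g_t^m$ equal $\tau^m$ outside a fixed compact set. So $G^m$ is homotopic, relative to $t=0,1$ and with compact total fixed set, to the family $(1-t)\tau^m+tg_1^m$. By Proposition \ref{plug} i), each map of this family increases the first coordinate by at least $m-b>0$.
\end{proof}

\begin{corollary}\label{conjugate}
There is a diffeomorphism $\psi$ of $\BR^n$ with $\psi\tau=g_1\psi$ which moves points by at most $b$ and is supported in $[-a,\infty)\times[-a,a]^{n-1}$.
\end{corollary}

\begin{proof}
By Proposition \ref{plug} i), the sequences $g_1^m\tau^{-m}$ and $\tau^mg_1^{-m}$, $m\to\infty$, are eventually constant on each compact set. Their limits are $\psi$ and $\psi^{-1}$.
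\end{proof}

\begin{remark}
The map $\psi$ is the identity far to the left and commutes with $\tau$ far to the right. In the terminology of Gabai \cite[\S1]{Ga}, it interpolates between the identity and the lift of a diffeomorphism of $S^1\times\BR^{n-1}$. Replacing $g_1$ by $g_1^m$ corresponds to lifting this diffeomorphism to the $m$-fold cover. For $S^1\times S^3$, the relation between interpolation and triviality in finite covers is Proposition 1.7 of that paper.
\end{remark}

\section{Modifying a Morse--Smale diffeomorphism near a sink}

Let $f_0$ and $\omega$ be as in Theorem \ref{main} and let $B=W^s(\omega)\setminus\{\omega\}$.

\begin{construction}\label{insert}
Let $k\ge1$ be odd. The quotient $V=B/f_0$ is an orientable manifold and $B\to V$ is a connected infinite cyclic covering. Choose an embedded circle in $V$ whose monodromy is $f_0^k$. It has a tubular neighborhood $S^1\times\BR^{n-1}$. Lifting this neighborhood gives an embedding $\iota:\BR^n\to B$ with $f_0^k\iota=\iota\tau$, such that the tubes
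$$T_j=f_0^j\iota(\BR^n),\qquad 0\le j<k,$$
are pairwise disjoint. Extend $\iota h_t\iota^{-1}$ by the identity to $M$ and define
$$f_{k,t}=(\iota h_t\iota^{-1})\circ f_0,\qquad f_k=f_{k,1}.$$
Let $F_k$ denote the isotopy $f_{k,t}$ from $f_0$ to $f_k$.
\end{construction}

\begin{lemma}\label{ms}
The diffeomorphism $f_k$ is Morse--Smale and satisfies i) of Theorem \ref{main}.
\end{lemma}

\begin{proof}
We have $f_k=f_0$ outside a compact subset of $B$. Define $\Psi$ to be $(f_0^j\iota)\psi(f_0^j\iota)^{-1}$ on $T_j$ and the identity off the tubes. Then $\Psi f_0=f_k\Psi$. On $T_{k-1}$ this is the identity $\psi\tau=g_1\psi$, and elsewhere it is immediate.

The images of $[-a,\infty)\times[-a,a]^{n-1}$ in the tubes are closed in $M\setminus\{\omega\}$ and their ends converge to $\omega$. So $\Psi$ is a diffeomorphism of $M\setminus\{\omega\}$. It is a homeomorphism of $M$ because $\psi$ moves points a bounded distance. It follows that $f_k$ and $f_0$ have the same non-wandering set, near which they agree. Finally, $\Psi$ carries the stable and unstable manifolds of $f_0$ to those of $f_k$ and is smooth away from $\omega$, so the latter are transverse.
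\end{proof}

Each $f_{k,t}$ permutes the tubes cyclically and equals $f_0$ off them. Its periodic points are those of $f_0$ together with points in the compact set $K_k=\bigcup_{j<k} f_0^j\iota(K)\subset B$. There are none of the second kind when $t=0,1$. Define
$$\beta_k(m)=\ind\bigl(F_k^m,\ \Fix(F_k^m)\cap(K_k\times[0,1])\bigr).$$

\begin{lemma}\label{beta}
We have $\beta_k(m)=0$ for $m<k$, $\beta_k(k)=1$, and $\beta_k(m)=0$ for $m>kb$.
\end{lemma}

\begin{proof}
If $k$ does not divide $m$, then $f_{k,t}^m$ has no fixed points in the tubes. On $T_j$, the map $f_{k,t}^k$ is conjugate to $g_t$ by the chart $f_0^j\iota$, which does not depend on $t$. Hence $\beta_k(k\ell)=k\ind(G^\ell)=\ind(G^\ell)$, as $k$ is odd. Now apply Proposition \ref{plug} ii) and Corollary \ref{dies}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}}: It remains to prove ii). Suppose that an arc of finite type joins $f_k$ to $f_l$, where $k$ is odd and either $l=0$ or $l>k$. Close it up to a loop $F$ by following $F_l$ backwards from $f_l$ to $f_0$ and then $F_k$ from $f_0$ to $f_k$. Here $F_0$ is the constant isotopy, $K_0=\emptyset$ and $\beta_0=0$.

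Let $\mP$ consist of all the periodic points along the given arc, together with the periodic points of $f_0$ along $F_l$ and $F_k$. For each $m$, the set $\Fix(F^m)$ is the disjoint union of three compact sets, namely $Z_m=\mP\cap\Fix(F^m)$ and the two sets which define $\beta_k(m)$ and $\beta_l(m)$. Reversing the direction of a family only changes the sign of its index, so
$$(*)\qquad\qquad \ind(F^m)=\ind(F^m,Z_m)+\beta_k(m)+\beta_l(m).\qquad\qquad$$
The non-hyperbolic points of $\mP$ all lie along the given arc, and $f_0$ has finitely many periodic points. Thus Proposition \ref{recurrence} applies to $\mP$.

Every map in the loop is homotopic to a diffeomorphism, so by Lemma \ref{periodic} the left side of $(*)$ has some period $d$. By Proposition \ref{recurrence} there are arbitrarily large $m\equiv1\pmod d$ with $\ind(F^{km},Z_{km})=\ind(F^k,Z_k)$. Comparing $(*)$ for the exponents $k$ and $km$ gives
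$$\beta_k(k)+\beta_l(k)=\beta_k(km)+\beta_l(km).$$
By Lemma \ref{beta} the left side is $1$, while for $m$ large the right side is $0$. This is a contradiction.\qed

\vskip 8pt
\noindent\emph{Proof of Theorem \ref{sphere}}: Apply Theorem \ref{main} to the diffeomorphism $f_0(x)=x/2$ of $S^n=\BR^n\cup\infty$.\qed

\section{The 4-sphere}

Step 1 of the proof of Proposition \ref{plug} requires $n\ge5$. In its place we use the following result. Let $S=\mathrm{pt}\times S^3\subset S^1\times S^3$. A \emph{barbell} is a boundary connected sum of two copies of $S^2\times D^2$; all we need is that it is simply connected.

\begin{theorem}[Budney--Gabai \cite{BG}]\label{barbell}
There are infinitely many diffeomorphisms $\phi$ of $S^1\times S^3$, each supported in an embedded barbell, such that the spheres $\phi(S)$ are pairwise non-isotopic.
\end{theorem}

\begin{definition}
Let $f$ be a source-sink diffeomorphism of $S^4$ with source $\alpha$ and sink $\omega$. Let $V_f$ be the closed manifold $(S^4\setminus\{\alpha,\omega\})/f$. Choose a chart at $\omega$ and an inner product for which $Df(\omega)$ is a contraction. A small round ball about $\omega$ is mapped into its interior, so its boundary projects to an embedded 3-sphere in $V_f$. The admissible inner products form a convex set, and charts with the same derivative can be interpolated linearly. Hence the isotopy class $\sigma_\omega$ of this sphere is well defined. Define $\sigma_\alpha$ in the same way using $f^{-1}$. Call $(V_f,\sigma_\omega,\sigma_\alpha)$ the \emph{orbit triple} of $f$.
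\end{definition}

\begin{lemma}\label{triple}
The ends of a smooth arc $f_t$ of source-sink diffeomorphisms have diffeomorphic orbit triples.
\end{lemma}

\begin{proof}
The source, the sink and the above balls can be chosen to vary smoothly with $t$. Therefore the $\BZ$-action on the complement of the fixed points in $S^4\times[0,1]$ is free, proper and cocompact. Its quotient is a smooth bundle over $[0,1]$ with fibers $V_{f_t}$, which contains two smooth families of embedded spheres. Now trivialize the bundle.
\end{proof}

\begin{lemma}\label{realize}
If $\phi$ is supported in a barbell $X\subset S^1\times S^3$, then $(S^1\times S^3,[S],[\phi(S)])$ is the orbit triple of a source-sink diffeomorphism of $S^4$ which is isotopic to $\id$.
\end{lemma}

\begin{proof}
Let $f_0(x)=x/2$ and identify $V_{f_0}$ with $S^1\times S^3$, so that round spheres project to parallel copies of $S$. Lift $X$ to a copy in $\BR^4\setminus\{0\}$, and let $h'$ be the lift of $\phi$ supported in that copy. Let $h''$ be a conjugate of $(h')^{-1}$ by a dilation and a translation, supported in a small ball which projects injectively to the complement of $X\cup S$. Then $h=h'h''$ is isotopic to $\id$. It is supported in a compact set $\tilde X$ which projects injectively to $S^1\times S^3$, and it induces there a diffeomorphism $\phi'$ with $\phi'(S)=\phi(S)$.

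Let $f=hf_0$. An orbit of $f$ follows an orbit of $f_0$ until it lands in $\tilde X$, if it ever does. It is then moved within $\tilde X$, after which it follows an orbit of $f_0$ that does not return to $\tilde X$. Hence $f$ is a source-sink diffeomorphism. Since $f=f_0$ near $0$ and near $\infty$, we obtain two identifications of $V_f$ with $S^1\times S^3$, and they differ by $\phi'$. Under the first one, $\sigma_\omega=[S]$ and $\sigma_\alpha=[\phi'(S)]$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{four}}: Let $\Gamma$ be the group of diffeomorphisms of $S^1\times S^3$ which preserve $[S]$. By Theorem \ref{barbell} and Lemmas \ref{triple} and \ref{realize}, it suffices to show that $\Gamma$ has finite orbits on the set of isotopy classes of embedded 3-spheres.

The elements which preserve orientation and act trivially on $H_1$ form a subgroup of finite index. Such an element $\gamma$ can be isotoped to preserve $S$, and then by Cerf \cite{Ce} to be the identity near $S$. It is now a diffeomorphism of $I\times S^3$ fixing the boundary. Since homotopic arcs in a 4-manifold are isotopic, we can assume that it fixes $I\times\mathrm{pt}$. The obstruction to fixing a neighborhood of this arc lies in $\pi_1(SO(3))=\BZ/2$, and its nonzero value is realized by a rotational twist $\rho$ along $S$.

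Thus either $\gamma$ or $\rho^{-1}\gamma$ is isotopic to a diffeomorphism supported in a 4-ball. That ball can be moved off any given sphere, so $\gamma$ acts on isotopy classes of spheres either trivially or as $\rho$ does.\qed

\begin{question}
Are there isotopic source-sink diffeomorphisms of $S^4$ which are not joined by an arc of finite type?
\end{question}

\begin{question}
Does every smooth arc joining two of the diffeomorphisms of Theorem \ref{sphere} contain a map of positive topological entropy?
\end{question}

\begin{thebibliography}{BGMP}

\bibitem[BNP]{BNP} D. Baranov, E. Nozdrinova and O. Pochinka, \emph{On components of stable connectivity of gradient-like diffeomorphisms of the 2-torus}, arXiv:2605.17130.

\bibitem[Bl]{Bl} P. Blanchard, \emph{Invariants of the NPT isotopy classes of Morse--Smale diffeomorphisms of surfaces}, Duke Math. J. \textbf{47} (1980), 33--46.

\bibitem[BGMP]{BGMP} C. Bonatti, V. Grines, V. Medvedev and O. Pochinka, \emph{Bifurcations of Morse--Smale diffeomorphisms with wildly embedded separatrices}, Proc. Steklov Inst. Math. \textbf{256} (2007), 47--61.

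\bibitem[BG]{BG} R. Budney and D. Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem[Ce]{Ce} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. \textbf{53}, Springer, 1968.

\bibitem[CMY]{CMY} S.-N. Chow, J. Mallet-Paret and J. Yorke, \emph{A periodic orbit index which is a bifurcation invariant}, Lecture Notes in Math. \textbf{1007}, Springer, 1983, 109--131.

\bibitem[Do]{Do} A. Dold, \emph{The fixed point index of fibre-preserving maps}, Invent. Math. \textbf{25} (1974), 281--297.

\bibitem[DP]{DP} A. Dold and D. Puppe, \emph{Duality, trace, and transfer}, Proceedings of the International Conference on Geometric Topology (Warsaw, 1978), PWN, 1980, 81--102.

\bibitem[FG]{FG} F. T. Farrell and A. Gogolev, \emph{The space of Anosov diffeomorphisms}, J. London Math. Soc. \textbf{89} (2014), 383--396.

\bibitem[Ga]{Ga} D. Gabai, \emph{3-spheres in the 4-sphere and pseudo-isotopies of $S^1\times S^3$}, arXiv:2212.02004.

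\bibitem[GN]{GN} R. Geoghegan and A. Nicas, \emph{Parametrized Lefschetz--Nielsen fixed point theory and Hochschild homology traces}, Amer. J. Math. \textbf{116} (1994), 397--446.

\bibitem[GP]{GP} V. Grines and O. Pochinka, \emph{On the simple isotopy class of a source-sink diffeomorphism on the 3-sphere}, Math. Notes \textbf{94} (2013), 862--875.

\bibitem[HW]{HW} A. Hatcher and J. Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque \textbf{6} (1973).

\bibitem[Mat]{Mat} S. Matsumoto, \emph{There are two isotopic Morse--Smale diffeomorphisms which cannot be joined by simple arcs}, Invent. Math. \textbf{51} (1979), 1--7.

\bibitem[NPT]{NPT} S. Newhouse, J. Palis and F. Takens, \emph{Bifurcations and stability of families of diffeomorphisms}, Publ. Math. IH\'ES \textbf{57} (1983), 5--71.

\bibitem[NP]{NP} S. Newhouse and M. Peixoto, \emph{There is a simple arc joining any two Morse--Smale flows}, Ast\'erisque \textbf{31} (1976), 15--41.

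\bibitem[NoP]{NoP} E. Nozdrinova and O. Pochinka, \emph{On the existence of a smooth arc without bifurcations joining source-sink diffeomorphisms on the 2-sphere}, J. Phys. Conf. Ser. \textbf{990} (2018).

\bibitem[PP]{PP} J. Palis and C. Pugh, \emph{Fifty problems in dynamical systems}, Lecture Notes in Math. \textbf{468}, Springer, 1975, 345--353.

\bibitem[SS]{SS} M. Shub and D. Sullivan, \emph{A remark on the Lefschetz fixed point formula for differentiable maps}, Topology \textbf{13} (1974), 189--191.

\end{thebibliography}

\end{document}
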